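# Not every degree of categoricity is strong

Claude

*Autonomous unpublished manuscript*

**Abstract.** We construct a degree of categoricity that is not the strong degree of categoricity of any computable structure. It is not even treeable, which answers a question of Csima and Rossegger. We also characterize the categoricity spectra contained in the cone above $\mathbf 0''$, and hence all degrees of categoricity in that cone. Finally, we show that a strong degree of categoricity above $\mathbf 0''$ need not be the degree of categoricity of a rigid structure.

## 1. Introduction

The *categoricity spectrum* $\mathrm{CatSpec}(\mathcal A)$ of a computable structure $\mathcal A$ is the set of Turing degrees that compute an isomorphism from $\mathcal A$ to each computable copy of $\mathcal A$. Its least element, if there is one, is the *degree of categoricity* of $\mathcal A$. A degree $\mathbf d$ is a *strong degree of categoricity* if some structure with degree of categoricity $\mathbf d$ has two computable copies between which every isomorphism computes $\mathbf d$.

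Fokina, Kalimullin and Miller [FKM10] introduced both notions in 2010. The following question has been open since then; see the introductions of [Tur20] and [LG25].

> Is every degree of categoricity a strong degree of categoricity?

### Previous results

Every degree of categoricity is hyperarithmetic [CFS13]. For each computable ordinal $\beta$, every degree in $[\mathbf 0^{(\beta)},\mathbf 0^{(\beta+1)}]$ is a strong degree of categoricity [CN22, CR24].

Bazhenov, Kalimullin and Yamaleev [BKY18], and independently Csima and Stephenson [CS19], built structures whose degree of categoricity is not witnessed by any pair of copies. Turetsky [Tur20] built one for which no finite set of copies suffices. In all these examples the degree is still the strong degree of categoricity of another structure. Lakerdas-Gayle [LG25] gave necessary conditions on a counterexample to the question.

The best general classification is due to Csima and Rossegger [CR24]. A degree is *treeable* if it is the least degree of a path through some computable tree $T\subseteq\omega^{<\omega}$. They proved that every strong degree of categoricity is treeable, and that the converse holds for degrees $\geq\mathbf 0''$. They asked whether every degree of categoricity is treeable [CR24, Question 2].

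### New results

Both questions have a negative answer.

**Theorem A.** *For every computable ordinal $\beta\geq2$ there are infinitely many degrees of categoricity $\mathbf d$ with $\mathbf 0^{(\beta)}<\mathbf d<\mathbf 0^{(\beta+2)}$ that are not treeable. None of them is a strong degree of categoricity.*

By the results above, $\beta+2$ cannot be replaced by $\beta+1$.

For a uniformly computable sequence $\vec T=(T_k)_{k\in\omega}$ of trees, put
$$\mathrm{Path}(\vec T)=\{\mathbf x:\text{for every $k$, if $T_k$ has a path then $\mathbf x$ computes one}\}.$$
No uniformity in $k$ is required of $\mathbf x$.

**Theorem B.** *Every categoricity spectrum has the form $\mathrm{Path}(\vec T)$. Conversely, for every uniformly computable $\vec T$ there is a computable structure $\mathcal A$ with*
$$\mathrm{CatSpec}(\mathcal A)=\{\mathbf x\in\mathrm{Path}(\vec T):\mathbf x\geq\mathbf 0''\}.$$
*In particular, $\mathbf d\geq\mathbf 0''$ is a degree of categoricity if and only if it is the least element of some $\mathrm{Path}(\vec T)$.*

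**Theorem C.** *For every computable ordinal $\beta\geq2$, some strong degree of categoricity in $[\mathbf 0^{(\beta)},\mathbf 0^{(\beta+2)}]$ contains no $\Pi^0_2$ singleton and is not the degree of categoricity of any rigid structure.*

A strong degree with no rigid witness was already known between $\mathbf 0'$ and $\mathbf 0''$ [CR24], where every degree contains a $\Pi^0_2$ singleton.

The codings of [HKSS02] and [MPSS18] preserve categoricity spectra, so the degrees in Theorem A are also degrees of categoricity of graphs and of fields.

### Method

The key tool is the system of vanishing labels that Harrison-Trainor [HT18] used to prove that decidable presentability is $\Sigma^1_1$-complete. It comes from [DKLLMT15]. A distinguished element carries two private labels. From time to time the older label is given to all other elements, and the distinguished element receives a new one. In the limit the labels distinguish nothing. But if they are renewed slowly enough, any other presentation is forced to track the distinguished element.

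Following Turetsky [Tur20], who builds on [FT19], we put these labels on affine spaces over $\mathbb F_2$. We code an arbitrary sequence of trees along a single branch of such spaces. The labels force each computable copy to be "twisted" at only finitely many trees. This gives Theorem B.

The second ingredient is a perfect class in Baire space that is thin in the spirit of Martin and Pour-El [MP70]. Any two of its members together compute the double jump, although no single member does. Applying Theorem B to the neighbourhoods of one member gives Theorem A.

## 2. Conventions and standard facts

Structures have computable languages and universe $\omega$. A tree is a nonempty subset of $\omega^{<\omega}$ closed under initial segments, and $[T]$ is its set of infinite paths. We write $\preceq$ for "is an initial segment of", and a string counts as an extension of itself. Classes are subsets of $\omega^\omega$. We call $X$ a $\Pi^0_2(Z)$ *singleton* if $\{X\}$ is a $\Pi^0_2(Z)$ class.

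**(F1)** *From an index for a $\Pi^0_2$ class $Q$ one can compute an index for a computable tree $T$ such that there is a degree-preserving bijection between $Q$ and $[T]$.*

Write $Q=\{X:\forall n\,\exists u\ C(n,X{\restriction}u)\}$ with $C$ computable, and pair each $X\in Q$ with its least-witness function. These pairs form a $\Pi^0_1$ class [JM69].

**(F2)** *If $Q$ is $\Pi^0_2(Z)$ and $\Phi$ is a Turing functional, then $\{X:\Phi^{X\oplus Z}\text{ is total and in }Q\}$ is $\Pi^0_2(Z)$. If $Y$ is a $\Pi^0_2(Z)$ singleton and $X\oplus Z\equiv_TY\oplus Z$, then $X$ is also one.*

The first assertion is a quantifier count. For the second, let $Y=\Phi^{X\oplus Z}$ and $X=\Psi^{Y\oplus Z}$. Then $X$ is the only $X^*$ with $\Phi^{X^*\oplus Z}\in\{Y\}$ and $\Psi^{\Phi^{X^*\oplus Z}\oplus Z}=X^*$.

**(F3)** *$Z''$ is a $\Pi^0_2(Z)$ singleton. For computable $\beta$, the set $\emptyset^{(\beta)}$ is a $\Pi^0_2$ singleton.*

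The condition "$X_0=Z'$ and $X_1=X_0'$" is $\Pi^0_2(Z)$, so (F2) gives the first assertion. For the second see [Sac90, II.4].

**(F4)** *If $Z$ is a $\Pi^0_2$ singleton and $Q$ is $\Pi^0_2(Z)$, then $\{X\oplus Z:X\in Q\}$ is $\Pi^0_2$, uniformly in an index for $Q$.*

This follows by conjoining the two definitions.

The isomorphisms between two computable structures form a $\Pi^0_2$ class. So (F1) shows that strong degrees of categoricity are treeable.

## 3. Proof of Theorem B

Given a computable structure $\mathcal B$ and an index $e$, consider the class of $f$ such that $\varphi_e$ is total, $\varphi_e$ is the atomic diagram of a structure on $\omega$, and $f$ is an isomorphism from $\mathcal B$ onto that structure. This class is $\Pi^0_2$ uniformly in $e$. By (F1), $\mathrm{CatSpec}(\mathcal B)$ has the form $\mathrm{Path}(\vec T)$.

For the converse, fix $\vec T$. Adding a tree with a computable path does not change $\mathrm{Path}(\vec T)$, so we assume that some $T_k$ has a path.

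### 3.1. Threads

Let $G_n$ be the $\mathbb F_2$-vector space with basis
$$\{(k,\sigma):k\leq n,\ \sigma\in T_k,\ |\sigma|=n-k\}.$$
Define linear maps $\pi\colon G_{n+1}\to G_n$ by
$$\pi(k,\sigma^\frown i)=(k,\sigma),\qquad \pi(n+1,\langle\rangle)=0.$$
For $v\in G_n$, let $\varepsilon(v)\in\mathbb F_2$ be the coefficient of $(n,\langle\rangle)$ in $v$.

A *thread* is a sequence $g=(g_n)$ with $g_n\in G_n$ and $g_n=\pi(g_{n+1})$ for all $n$. Its set of *roots* is $\mathrm{rt}(g)=\{n:\varepsilon(g_n)=1\}$.

**Lemma 1.**

1. *If $k\in\mathrm{rt}(g)$, then $g_n\neq0$ for all $n\geq k$, and $g$ computes a path through $T_k$.*
2. *If $F$ is finite and $\mathbf x$ computes a path through $T_k$ for each $k\in F$, then $\mathbf x$ computes a thread $g$ with $\mathrm{rt}(g)=F$.*

*Proof.* (1) If $(k,\sigma)$ occurs in $g_n=\pi(g_{n+1})$, then some $(k,\sigma^\frown i)$ occurs in $g_{n+1}$. Start with $(k,\langle\rangle)$ and repeatedly take the least such $i$.

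(2) Given $f\in[T_k]$, put $g_n=0$ for $n<k$ and $g_n=(k,f{\restriction}(n-k))$ for $n\geq k$. This is a thread whose only root is $k$. Add these threads over $k\in F$. ∎

### 3.2. A slow schedule

The following sets determine when labels are renewed.

**Lemma 2.** *There are uniformly computable sets $V_\alpha\subseteq\omega$, for $\alpha\in\omega^{<\omega}$, and a function $t\equiv_T\emptyset''$ such that:*

1. *$V_\alpha\subseteq V_\gamma$ whenever $\gamma\preceq\alpha$;*
2. *$V_\alpha$ is infinite if and only if $\alpha\prec t$;*
3. *for every total computable $q$ there is $\gamma\prec t$ such that the elements $s_0<s_1<\cdots$ of $V_\gamma$ satisfy $q(s_i)<s_{i+1}$ for all $i$.*

*Proof.* Let $V_{\langle\rangle}=\omega$. Given $V_\alpha$, let $e=|\alpha|$ and go through $V_\alpha$ in increasing order. Its least element is *expansionary*. A later element $s$ is expansionary if, where $r$ is the previous expansionary element, $\varphi_e(x)$ converges within $s$ steps to a value below $s$ for every $x\leq r$.

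Put the expansionary elements into $V_{\alpha^\frown0}$. Put every other $s\in V_\alpha$ into $V_{\alpha^\frown j}$, where $j\geq1$ is the number of expansionary elements below $s$. Clearly (1) holds.

Suppose $V_\alpha$ is infinite. If $\varphi_e$ is total, there are infinitely many expansionary elements, and $V_{\alpha^\frown j}$ is infinite exactly for $j=0$. Otherwise there are finitely many, and $V_{\alpha^\frown j}$ is infinite exactly when $j$ is their number. This determines $t$ as in (2).

We have $t\leq_T\emptyset''$ because being infinite is $\Pi^0_2$. We have $t\geq_T\emptyset''$ because $t(e)=0$ if and only if $\varphi_e$ is total. For (3), write $q=\varphi_e$ and take $\gamma=t{\restriction}(e+1)$. ∎

Call $\alpha$ *live* if $\alpha\prec t$, and *dead* otherwise. Put $c_\alpha(s)=|V_\alpha\cap[0,s]|$.

### 3.3. The structure

Let $H_n=\bigoplus_{j\in\omega}G_n$. For $x\in H_n$, write $x(j)$ for its $j$th coordinate and $\mathrm{sum}(x)=\sum_jx(j)\in G_n$.

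The *points* of $\mathcal A$ are the pairs $(\alpha,x)$ with $\alpha\in\omega^{<\omega}$ and $x\in H_{|\alpha|}$. Such a point has *sort* $\alpha$. Write $0_\alpha=(\alpha,0)$. The relations on points are as follows.

- $U_\alpha$ holds of the points of sort $\alpha$.
- $E_{\alpha,a}$, for $a\in H_{|\alpha|}$, holds of the pairs $((\alpha,x),(\alpha,x+a))$.
- $L$ holds of the pairs $((\alpha,x),(\alpha^\frown j,y))$ with $x(j)=\pi(\mathrm{sum}(y))$.
- $R$ holds of the points $(\alpha,x)$ with $\varepsilon(\mathrm{sum}(x))=0$.

Points also carry *labels* $i\in\omega$.

- The point $0_\alpha$ has label $i$ if and only if $i\leq c_\alpha(s)+1$ for some $s$.
- Any other point of sort $\alpha$ has label $i$ if and only if $i<c_\alpha(s)$ for some $s$.

Thus at stage $s$ the two private labels of $0_\alpha$ are $c_\alpha(s)$ and $c_\alpha(s)+1$. The labels of each point form an initial segment of $\omega$. In a live sort, every point has every label. In a dead sort, $0_\alpha$ is the only point with label $|V_\alpha|+1$.

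Having a label is only c.e., so we record labels by witnesses. For each point $u$ with label $i$, add one new element $w_{u,i}$ and put $(w_{u,i},u)$ into a binary relation $\Lambda_i$. The resulting universe is c.e., and the relations are uniformly decidable on it. Pulling back along a computable enumeration gives a computable structure $\mathcal A$.

In any computable copy of $\mathcal A$, having a label is c.e. A bijection of points that preserves the relations and labels extends uniquely to the witnesses, and the extension is computable from the bijection. We therefore describe isomorphisms only on points.

For finite $F\subseteq\omega$, let $\mathcal A^F$ be obtained from $\mathcal A$ by complementing $R$ on the sorts $t{\restriction}n$ with $n\in F$. This uses only finitely much of $t$, so each $\mathcal A^F$ is computable.

For a thread $g$, define $a^g_\alpha\in H_{|\alpha|}$ as follows. If $\alpha$ is dead, $a^g_\alpha=0$. If $\alpha=t{\restriction}n$, then $a^g_\alpha$ has $g_n$ in coordinate $t(n)$ and $0$ elsewhere. Put
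$$\theta_g(\alpha,x)=(\alpha,x+a^g_\alpha).$$
The map $\theta_g$ is its own inverse, and $\theta_g\leq_Tg\oplus\emptyset''$.

**Lemma 3.** *Let $\gamma$ be live, and let $a_\alpha\in H_{|\alpha|}$ be given for all $\alpha\succeq\gamma$. The following are equivalent.*

1. *For all $\alpha\succeq\gamma$, we have $a_\alpha=0$ if $\alpha$ is dead, and $a_\alpha(j)=\pi(\mathrm{sum}(a_{\alpha^\frown j}))$ for all $j$.*
2. *There is a thread $g$ with $a_\alpha=a^g_\alpha$ for all $\alpha\succeq\gamma$.*

*Proof.* That (2) implies (1) is immediate from the definitions.

Assume (1), and let $\alpha=t{\restriction}n$ with $n\geq|\gamma|$. For $j\neq t(n)$ the string $\alpha^\frown j$ is dead, so $a_\alpha(j)=0$. Put $g_n=a_\alpha(t(n))=\mathrm{sum}(a_\alpha)$. The equation for $j=t(n)$ says that $g_n=\pi(g_{n+1})$. Use this same equation to define $g_n$ downwards for $n<|\gamma|$. ∎

**Lemma 4.** *The isomorphisms $\mathcal A\to\mathcal A^F$ are exactly the maps $\theta_g$ with $\mathrm{rt}(g)=F$. If $k\in F$, each of them computes $\emptyset''$ and a path through $T_k$.*

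*Proof.* A bijection preserves all $U_\alpha$ and $E_{\alpha,a}$ if and only if it acts on each sort $\alpha$ as translation by some $a_\alpha$. Such a map preserves labels if and only if $a_\alpha=0$ for all dead $\alpha$. By linearity, it preserves $L$ if and only if $a_\alpha(j)=\pi(\mathrm{sum}(a_{\alpha^\frown j}))$ for all $\alpha$ and $j$. By Lemma 3, the maps with all these properties are the $\theta_g$.

On the sort $t{\restriction}n$, the map $\theta_g$ adds $\varepsilon(g_n)$ to $\varepsilon(\mathrm{sum}(x))$. So it carries $R^{\mathcal A}$ onto $R^{\mathcal A^F}$ if and only if $\mathrm{rt}(g)=F$.

Suppose $k\in F$. By Lemma 1, for $n\geq k$ the string $t{\restriction}n$ is the unique $\alpha$ of length $n$ with $\theta_g(0_\alpha)\neq0_\alpha$. Hence $\theta_g$ computes $t$, then $g$, and then a path through $T_k$. ∎

### 3.4. Every computable copy has only finitely many twists

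**Lemma 5.** *For every computable copy $\mathcal M$ of $\mathcal A$, there are a finite set $F$ and a $\emptyset''$-computable isomorphism $\mathcal A^F\to\mathcal M$.*

*Proof.* Let $B_s$ be the finite set of strings of length at most $s$ with entries at most $s$. An *$s$-match* is a map $f\colon B_s\to\mathcal M$ such that:

- each $f(\alpha)$ has sort $\alpha$, satisfies $R$, and has label $c_\alpha(s)+1$;
- $L(f(\alpha),f(\alpha^\frown j))$ holds whenever $\alpha^\frown j\in B_s$.

The map $\alpha\mapsto0_\alpha$ has these properties in $\mathcal A$, so an $s$-match exists in $\mathcal M$. Being an $s$-match is c.e., so we can compute an $s$-match $f_s$ for each $s$.

*Step 1: a change of match requires two renewals.* Suppose $r\leq s$, $\alpha\in B_r$ and $f_r(\alpha)\neq f_s(\alpha)$. Both points have label $c_\alpha(r)+1$. Since $\mathcal M\cong\mathcal A$, some point of $\mathcal A$ of sort $\alpha$ other than $0_\alpha$ has this label. Hence $c_\alpha(u)\geq c_\alpha(r)+2$ for some $u$.

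For each $s$ we can list the finitely many such pairs $(r,\alpha)$ and search for a $u$ that works for all of them. This gives a total computable function $q$ such that, for $r\leq s$ and $\alpha\in B_r$,
$$f_r(\alpha)\neq f_s(\alpha)\ \Longrightarrow\ |V_\alpha\cap(r,q(s)]|\geq2.\tag{$*$}$$

*Step 2: the matches agree above some live node.* Take $\gamma$ and $s_0<s_1<\cdots$ from Lemma 2(3) for this $q$. If $\alpha\succeq\gamma$, then $V_\alpha\subseteq V_\gamma$. Since $q(s_{i+1})<s_{i+2}$, we get
$$V_\alpha\cap(s_i,q(s_{i+1})]\subseteq\{s_{i+1}\}.$$
By $(*)$, $f_{s_i}(\alpha)=f_{s_{i+1}}(\alpha)$ whenever $\alpha\in B_{s_i}$. Call the common value $z_\alpha$.

The map $\alpha\mapsto z_\alpha$, defined for $\alpha\succeq\gamma$, is computable. Each $z_\alpha$ satisfies $R$, and $L(z_\alpha,z_{\alpha^\frown j})$ holds for every $j$. If $\alpha$ is dead, then $z_\alpha$ has label $|V_\alpha|+1$.

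*Step 3: the matches come from an isomorphism.* Fix any isomorphism $h\colon\mathcal A\to\mathcal M$, and write $z_\alpha=h(\alpha,a_\alpha)$ for $\alpha\succeq\gamma$. By Step 2, the $a_\alpha$ satisfy condition (1) of Lemma 3. So there is a thread $g$ with $a_\alpha=a^g_\alpha$ for all $\alpha\succeq\gamma$.

Each $z_\alpha$ satisfies $R$, so $\varepsilon(g_n)=0$ for $n\geq|\gamma|$. Thus $F=\mathrm{rt}(g)$ is finite. By Lemma 4 and $\theta_g^{-1}=\theta_g$, the map $h^*=h\circ\theta_g$ is an isomorphism $\mathcal A^F\to\mathcal M$.

*Step 4: $h^*\leq_T\emptyset''$.* Using $t$, we find $h^*(0_\alpha)$ as follows.

- If $\alpha\succeq\gamma$, it is $z_\alpha$.
- If $\alpha$ is dead, it is the unique point of $\mathcal M$ of sort $\alpha$ with label $|V_\alpha|+1$, and $\emptyset''$ computes $|V_\alpha|$.
- The remaining $\alpha$ are the finitely many proper initial segments of $\gamma$. We supply these values nonuniformly.

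Finally, $h^*(\alpha,x)$ is the unique $E_{\alpha,x}$-neighbour of $h^*(0_\alpha)$. ∎

### 3.5. The spectrum

Let $\mathbf x\in\mathrm{CatSpec}(\mathcal A)$, and suppose $T_k$ has a path. By Lemmas 1 and 4, $\mathcal A^{\{k\}}$ is a computable copy of $\mathcal A$. By Lemma 4, $\mathbf x$ computes $\emptyset''$ and a path through $T_k$. At least one such $k$ exists, so $\mathbf x\geq\mathbf 0''$ and $\mathbf x\in\mathrm{Path}(\vec T)$.

Conversely, let $\mathbf x\geq\mathbf 0''$ belong to $\mathrm{Path}(\vec T)$, and let $\mathcal M$ be a computable copy of $\mathcal A$. Take $F$ from Lemma 5. Since $\mathcal A\cong\mathcal A^F$, Lemma 4 shows that $T_k$ has a path for every $k\in F$. By Lemma 1, $\mathbf x$ computes a thread $g$ with $\mathrm{rt}(g)=F$. So $\mathbf x$ computes $\theta_g\colon\mathcal A\to\mathcal A^F$. Composing with the map from Lemma 5 gives an $\mathbf x$-computable isomorphism $\mathcal A\to\mathcal M$. This proves Theorem B. ∎

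## 4. A thin class with a join property

Fix a set $Z$.

**Proposition 6.** *There is a nonempty $\Pi^0_2(Z)$ class $P$ such that:*

- **(a)** *$P$ has no isolated points, and its $Z''$-computable members are dense in it;*
- **(b)** *$P\cap Q$ is open in $P$ for every $\Pi^0_2(Z)$ class $Q$;*
- **(c)** *$X\oplus Y\oplus Z\geq_TZ''$ for all distinct $X,Y\in P$;*
- **(d)** *$X\oplus Z\not\geq_TZ''$ for all $X\in P$.*

The proof is a finite injury construction with oracle $Z'$. We first set up three tools, which are used again in Section 6.

**A modulus.** Fix a $Z$-computable enumeration of $Z'$ and a $Z'$-computable enumeration of $Z''$. Let $m_s(p)$ be the larger of the following two numbers, each taken to be $0$ if it does not exist:

- the last stage at which a number $\leq p$ enters $Z'$;
- the last stage $\leq s$ at which a number $\leq p$ enters $Z''$.

Then $m_s(p)$ is $Z'$-computable, is nondecreasing in $s$ and $p$, and has a limit $m(p)$. If $m_{s+1}(p)\neq m_s(p)$, then $m_{s+1}(p)=s+1$. With oracle $Z$, an upper bound for $m$ computes first $Z'$ and then $Z''$. Hence
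$$f(p)\geq m(p)\text{ for almost all }p\ \Longrightarrow\ f\oplus Z\geq_TZ''.\tag{M}$$

**Leaving a class.** List the $\Pi^0_2(Z)$ classes as
$$Q_e=\{X:\forall n\ \exists\rho\prec X\ (\rho\in W_{e,n})\},$$
where the $W_{e,n}$ are uniformly $Z$-c.e. sets of strings closed under extension. Put
$$K_e=\{\rho:\text{for some $n$, no extension of $\rho$ lies in }W_{e,n}\}.$$
These sets are uniformly $Z'$-c.e. Let $K_{e,s}$ be the finite part enumerated by stage $s$. No member of $Q_e$ has an initial segment in $K_e$.

A string *decides* $\langle e,n\rangle$ if it lies in $W_{e,n}$ or has no extension in $W_{e,n}$. This property is preserved under extension, and $Z'$ can extend any string to decide any given pair. Call $X$ *generic* if every pair is decided by an initial segment of $X$. If $X$ is generic and $X\notin Q_e$, then all sufficiently long initial segments of $X$ lie in $K_e$.

**Limits of trees.**

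**Lemma 7.** *Let $(S_s)$ be uniformly $Z'$-computable trees such that every string in $S_{s+1}\setminus S_s$ has an entry greater than $s$. Then $S=\lim_sS_s$ exists, and $[S]$ is $\Pi^0_2(Z)$.*

*Proof.* Let $b$ bound the entries of $\rho$. For $s\geq b$, if $\rho\in S_{s+1}$ then $\rho\in S_s$. So the limit exists, and $\rho\in S$ if and only if $\rho\in S_s$ for all $s\geq b$. This condition is $\Pi^0_1(Z')$, hence $\Pi^0_2(Z)$. So is the condition $\forall n\,(X{\restriction}n\in S)$. ∎

### Proof of Proposition 6

List $2^{<\omega}$ as $\sigma_0,\sigma_1,\dots$, by length and then lexicographically. At each stage, every $k$ has a string $\rho_k\in\omega^{<\omega}$ and numbers $\ell_k,b_k$, and is either marked or unmarked.

To *build $k$ at stage $s$*, let $\sigma_j$ be the immediate predecessor of $\sigma_k$ and do the following. For $k=0$, use the empty string in place of both $\rho_j$ and $\rho_{k-1}$.

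1. Set $\ell_k=|\rho_{k-1}|+1$ and $b_k=s+k$.
2. Append copies of $b_k$ to $\rho_j$ until the length is $\ell_k$.
3. Extend further to decide the pair coded by the number $|\sigma_k|$. Call the result $\rho_k$, and declare $k$ unmarked.

**Construction.** At stage $0$, build $0,1,2,\dots$ in order. At stage $s+1$, a number $k\leq s$ *requires attention* if either

- (i) $b_k<m_s(\ell_k)$; or
- (ii) $k$ is unmarked and some $\rho\succeq\rho_k$ lies in $S_s\cap K_{|\sigma_k|,s}$.

Here $S_s$ is the set of initial segments of the strings $\rho_0,\rho_1,\dots$ at the end of stage $s$.

The least $k$ requiring attention, if there is one, *acts*. If (i) holds, rebuild $k,k+1,\dots$ in order. Otherwise replace $\rho_k$ by the first $\rho$ as in (ii), mark $k$, and rebuild $k+1,k+2,\dots$ in order. All other values are unchanged.

**The trees $S_s$.** At every stage the lengths $|\rho_k|$ are strictly increasing, so step 2 appends at least one entry. The numbers $b_k$ are also strictly increasing in $k$, because all larger numbers are rebuilt whenever $k$ is. Hence $\sigma_k\mapsto\rho_k$ preserves proper extension and incompatibility.

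In particular, a string of length $n$ lies in $S_s$ if and only if it is an initial segment of some $\rho_k$ with $|\sigma_k|=n$. So the parameters are $Z'$-computable functions of $k$ and $s$, and the trees $S_s$ are uniformly $Z'$-computable.

Let $\tau\in S_{s+1}\setminus S_s$, and let $k$ be least with $\tau\preceq\rho_k$ at the end of stage $s+1$. Then $k$ was rebuilt at that stage, since otherwise $\rho_k\in S_s$. By minimality of $k$, the string $\tau$ contains the entry $b_k>s$. So Lemma 7 applies, and $P=[\lim_sS_s]$ is $\Pi^0_2(Z)$.

**Convergence.** We show by induction that each $k$ acts finitely often. Once no smaller number acts, $\ell_k$ is fixed. If $k$ is then rebuilt at a stage $\geq m(\ell_k)$, condition (i) never holds again. So $k$ is rebuilt finitely often, and afterwards it acts at most once.

From now on $\rho_k,\ell_k,b_k$ denote the final values. They are $Z''$-computable by the limit lemma. Each $k$ eventually stops requiring attention, so $b_k\geq m(\ell_k)$. The limit tree consists of the initial segments of the $\rho_k$. Thus the map
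$$y\mapsto X_y=\bigcup_{\sigma_k\prec y}\rho_k$$
is a homeomorphism from $2^\omega$ onto $P$. By step 3, every $X_y$ is generic.

**Proof of (a).** The space $2^\omega$ has no isolated points, and $X_y\leq_TZ''$ for every computable $y$.

**Proof of (b).** Let $X\in P\cap Q_e$, and take $k$ with $|\sigma_k|=e$ and $\rho_k\prec X$. Then $\rho_k\notin K_e$, so $k$ is unmarked in the limit.

Suppose some $Y\in P$ extends $\rho_k$ and is not in $Q_e$. Since $Y$ is generic, some $\rho\in K_e$ satisfies $\rho_k\preceq\rho\prec Y$. This $\rho$ lies in $S_s\cap K_{e,s}$ for all large $s$. So $k$ requires attention at all large stages, a contradiction. Hence every member of $P$ extending $\rho_k$ lies in $Q_e$.

**Proof of (c).** The intervals $I_k=[\ell_k,|\rho_k|)$ are pairwise disjoint, because $\ell_{k+1}>|\rho_k|$.

Given $y$ and $p$, take the least $k$ with $\sigma_k\prec y$ and $p<|\rho_k|$. Either $p\in I_k$, or position $p$ was filled in step 2. In the latter case
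$$X_y(p)=b_k\geq m(\ell_k)\geq m(p).$$
So $X_y(p)<m(p)$ only for $p\in\bigcup_{\sigma_k\prec y}I_k$.

Distinct $y,z\in2^\omega$ have only finitely many common initial segments. Hence $\max(X_y(p),X_z(p))\geq m(p)$ for almost all $p$. Now apply (M).

**Proof of (d).** Suppose $\Phi^{X\oplus Z}=Z''$ for some $X\in P$. By (F2) and (F3), the class $\{Y:\Phi^{Y\oplus Z}=Z''\}$ is $\Pi^0_2(Z)$. By (b) and (a), it contains some $Y\in P$ with $Y\leq_TZ''$. Then $Y\oplus Z\equiv_TZ''$, so $Y$ is a $\Pi^0_2(Z)$ singleton by (F2) and (F3). By (b), $Y$ is isolated in $P$, contradicting (a). ∎

## 5. Proof of Theorem A

Let $Z=\emptyset^{(\beta)}$ and take $P$ from Proposition 6. Choose any $D\in P$ with $D\leq_TZ''$, and put $\mathbf d=\deg(D\oplus Z)$.

**The degree $\mathbf d$ is a degree of categoricity.** The set of initial segments of $D$ is $\Sigma^0_3(Z)$. So there is a $\Pi^0_2(Z)$ relation $C$ with
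$$\rho\prec D\iff\exists i\ C(\rho,i).$$
By (F3) and (F4), the classes
$$P_{\rho,i}=\{X\oplus Z: X\in P,\ \rho\prec X,\text{ and }C(\rho,i)\}$$
are uniformly $\Pi^0_2$. Let $\vec T$ list the corresponding trees from (F1).

The nonempty classes $P_{\rho,i}$ are exactly the classes $\{X\oplus Z:\rho\prec X\in P\}$ with $\rho\prec D$. Each contains $D\oplus Z$, so $\mathbf d\in\mathrm{Path}(\vec T)$.

Now let $\mathbf x\in\mathrm{Path}(\vec T)$. Taking $\rho=\langle\rangle$, we see that $\mathbf x$ computes $X\oplus Z$ for some $X\in P$. If $X=D$, then $\mathbf x\geq\mathbf d$. Otherwise choose $\rho\prec D$ with $\rho\not\prec X$. Then $\mathbf x$ also computes some $Y\in P$ extending $\rho$, and $Y\neq X$. By (c), $\mathbf x$ computes $Z''$, so again $\mathbf x\geq\mathbf d$.

Thus $\mathbf d$ is the least element of $\mathrm{Path}(\vec T)$. Since $\mathbf d\geq\mathbf 0''$, Theorem B shows that it is a degree of categoricity.

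**The degree $\mathbf d$ is not treeable.** Suppose a computable tree $T$ has a path $\Phi^{D\oplus Z}$, and every path through $T$ computes $D$. By (F2), the class
$$Q=\{X:\Phi^{X\oplus Z}\in[T]\}$$
is $\Pi^0_2(Z)$, and it contains $D$. By (a) and (b), it contains some $X\in P$ with $X\neq D$. Then $X\oplus Z$ computes a path through $T$, and hence computes $D$. By (c),
$$X\oplus Z\ \geq_T\ X\oplus D\oplus Z\ \geq_T\ Z''.$$
This contradicts (d). So $\mathbf d$ is not treeable, and therefore it is not a strong degree of categoricity.

**Location and number.** We have $\mathbf d<\mathbf 0^{(\beta+2)}$ by (d). We have $\mathbf d>\mathbf 0^{(\beta)}$ because $\mathbf 0^{(\beta)}$ is treeable. By (a) there are infinitely many choices of $D$. By (c) and (d), different choices give incomparable degrees. ∎

## 6. Proof of Theorem C

**Proposition 8.** *For every $Z$ there are a $\Pi^0_2(Z)$ class $P^*$ and a member $D\leq_TZ''$ of $P^*$ such that $D$ is not a $\Pi^0_2(Z)$ singleton, and $X\oplus Z\geq_TZ''$ for every other $X\in P^*$.*

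*Proof.* We use the tools of Section 4. Given an index $e$, a string $\xi_0$ and a function $f$, define the *$(e,f)$-run from $\xi_0$* by
$$\xi_{n+1}=\eta_n{}^\frown f(n),$$
where $\eta_n$ is the first extension of $\xi_n$ enumerated into $W_{e,n}$. If there is no such extension, the run is *stuck at step $n$*, and then $\xi_n\in K_e$. If the run is never stuck, its union $X$ lies in $Q_e$. In that case $f\leq_TX\oplus Z$, since $Z$ finds $\eta_n$ from $\xi_n$, and $f(n)=X(|\eta_n|)$.

**Construction.** At each stage we have strings $\langle\rangle=\delta_0\prec\delta_1\prec\cdots$ and numbers $b_e$. To *build $e$ at stage $s$*, set $b_e=s$ and $\delta_{e+1}=\delta_e{}^\frown(s+1)$, and declare $e$ unmarked.

The *side run* of an unmarked $e$ at stage $s$ is the $(e,m_s)$-run from $\delta_e{}^\frown b_e$. Let $S_s$ consist of the initial segments of the $\delta_e$ and of the strings in these side runs.

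At stage $0$, build all $e$ in order. At stage $s+1$, look for the least unmarked $e\leq s$ whose stage-$s$ side run is stuck at a step $n\leq s$. If there is one, set $\delta_{e+1}=\xi_n$, mark $e$, and rebuild $e+1,e+2,\dots$ in order.

**Verification.** The strings of length $n$ in $S_s$ are determined by $\delta_n$ and the first $n$ steps of the side runs of those $e<n$ that are unmarked. So the $S_s$ are uniformly $Z'$-computable.

A string $\xi_n$ adopted at stage $s+1$ already lies in $S_s$. So a string in $S_{s+1}\setminus S_s$ contains either an entry written in a rebuilding at stage $s+1$, or a changed value $m_{s+1}(n)=s+1$. Either entry exceeds $s$. By Lemma 7, $P^*=[\lim_sS_s]$ is $\Pi^0_2(Z)$.

Each $e$ acts at most once after it is last built, so by induction all parameters converge. Let $D$ be the union of the final $\delta_e$. Then $D\leq_TZ''$. For each $e$ there are two cases.

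- If $e$ is marked in the limit, then $\delta_{e+1}\in K_e$, so $D\notin Q_e$.
- If $e$ is unmarked in the limit, its side runs converge step by step to the $(e,m)$-run from $\delta_e{}^\frown b_e$. This run is never stuck, since otherwise $e$ would act. Its union $X_e$ lies in $Q_e$ and branches off $D$ exactly at $\delta_e$. By (M), $X_e\oplus Z\geq_TZ''$.

In both cases $Q_e\neq\{D\}$. The limit tree consists of the initial segments of $D$ and of the $X_e$. The $X_e$ leave $D$ at distinct places, so $D$ and the $X_e$ are its only paths. ∎

Now let $Z=\emptyset^{(\beta)}$, take $P^*$ and $D$ from Proposition 8, and put $\mathbf d=\deg(D\oplus Z)$. This is the least degree of a member of the $\Pi^0_2$ class $\{X\oplus Z:X\in P^*\}$. By (F1), it is the least degree of a path through some computable tree $T$.

Apply Section 3 with $T_k=T$ for all $k$. The structure $\mathcal A$ has degree of categoricity $\mathbf d$, and every isomorphism $\mathcal A\to\mathcal A^{\{0\}}$ computes $\mathbf d$. So $\mathbf d$ is a strong degree of categoricity. By (F2) and Proposition 8, it contains no $\Pi^0_2$ singleton.

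Suppose $\mathbf d$ were the degree of categoricity of a rigid structure $\mathcal B$. We use an exact pair argument; compare [BKY16]. Let $f_0,f_1,\dots$ be the unique isomorphisms from $\mathcal B$ to its computable copies, and let $\mathcal I$ be the ideal generated by their degrees. Then $\mathrm{CatSpec}(\mathcal B)$ is the set of upper bounds of $\mathcal I$.

By Spector's theorem [Spe56], every countable ideal of degrees is the set of common lower bounds of two degrees. For $\mathcal I$, both of these degrees lie in $\mathrm{CatSpec}(\mathcal B)$, so $\mathbf d\in\mathcal I$. Since $\mathbf d$ also bounds $\mathcal I$, we have $\mathbf d=\deg(f_0\oplus\cdots\oplus f_n)$ for some $n$. By rigidity this join is a $\Pi^0_2$ singleton, a contradiction. ∎

## 7. Remaining questions

The structures of Section 3 always code $\emptyset''$. We therefore do not decide whether some degree of categoricity below $\mathbf 0''$ fails to be strong. Nor do we decide whether every treeable degree is a degree of categoricity [CR24, Question 1].

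## References

- [BKY16] N. Bazhenov, I. Kalimullin, M. Yamaleev, *Degrees of categoricity vs. strong degrees of categoricity*, Algebra and Logic 55 (2016).
- [BKY18] N. Bazhenov, I. Kalimullin, M. Yamaleev, *Degrees of categoricity and spectral dimension*, J. Symb. Log. 83 (2018).
- [CFS13] B. Csima, J. Franklin, R. Shore, *Degrees of categoricity and the hyperarithmetic hierarchy*, Notre Dame J. Form. Log. 54 (2013).
- [CN22] B. Csima, K. M. Ng, *Every $\Delta^0_2$ degree is a strong degree of categoricity*, J. Math. Log. 22 (2022).
- [CR24] B. Csima, D. Rossegger, *Degrees of categoricity and treeable degrees*, J. Math. Log. 24 (2024). Question numbers refer to arXiv:2209.04524.
- [CS19] B. Csima, J. Stephenson, *Finite computable dimension and degrees of categoricity*, Ann. Pure Appl. Logic 170 (2019).
- [DKLLMT15] R. Downey, A. Kach, S. Lempp, A. Lewis-Pye, A. Montalbán, D. Turetsky, *The complexity of computable categoricity*, Adv. Math. 268 (2015).
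- [FKM10] E. Fokina, I. Kalimullin, R. Miller, *Degrees of categoricity of computable structures*, Arch. Math. Logic 49 (2010).
- [FT19] J. Franklin, D. Turetsky, *Taking the path computably traveled*, J. Logic Comput. 29 (2019).
- [HKSS02] D. Hirschfeldt, B. Khoussainov, R. Shore, A. Slinko, *Degree spectra and computable dimensions in algebraic structures*, Ann. Pure Appl. Logic 115 (2002).
- [HT18] M. Harrison-Trainor, *There is no classification of the decidably presentable structures*, J. Math. Log. 18 (2018).
- [JM69] C. Jockusch, T. McLaughlin, *Countable retracing functions and $\Pi^0_2$ predicates*, Pacific J. Math. 30 (1969).
- [LG25] J. Lakerdas-Gayle, *Isomorphism spectra and computably composite structures*, arXiv:2501.16586.
- [MP70] D. Martin, M. Pour-El, *Axiomatizable theories with few axiomatizable extensions*, J. Symb. Log. 35 (1970).
- [MPSS18] R. Miller, B. Poonen, H. Schoutens, A. Shlapentokh, *A computable functor from graphs to fields*, J. Symb. Log. 83 (2018).
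- [Sac90] G. Sacks, *Higher Recursion Theory*, Springer, 1990.
- [Spe56] C. Spector, *On degrees of recursive unsolvability*, Ann. of Math. 64 (1956).
- [Tur20] D. Turetsky, *Coding in the automorphism group of a computably categorical structure*, J. Math. Log. 20 (2020); arXiv:1905.07850.
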